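\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\title[An elementary proof that $\rho(\RM(1,9))=242$]{An elementary proof
that the covering radius of $\RM(1,9)$ is 242}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The first-order Reed--Muller code $\RM(1,9)$ has covering radius $242$.
The three existing proofs of the upper bound rely on the classification
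of Boolean cubic forms in nine variables and on a computer calculation
over its $349$ orbits. We give a short proof that uses neither.
Two sums of squares show that a function of nonlinearity at least $243$
yields two cubic functions, each nearly proportional in sign form to the
Walsh transform of the other. Away from the origin, the autocorrelations
of such a pair have magnitude $0$, $32$, $64$ or $128$. We exclude $128$
and $64$ by examining the fibres of a quadratic map on $\F_2^4$.
Parseval's identity then gives a contradiction.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{nonlinearity} $\NL(f)$ of a Boolean function
$f:\F_2^n\to\F_2$ is the least number of values that must be altered to
make $f$ affine. The truth tables of the affine functions form the
first-order Reed--Muller code $\RM(1,n)$, and the \emph{covering radius}
$\rho$ of a code is its Hamming distance from the most remote word. Hence
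\[
 \rho\bigl(\RM(1,n)\bigr)=\max_f\NL(f).
\]
In terms of the Walsh transform $W_f(a)=\sum_x(-1)^{f(x)+a\cdot x}$,
\begin{equation}\label{eq:nl}
 \NL(f)=2^{n-1}-\tfrac12\max_a|W_f(a)|.
\end{equation}

For even $n$ the maximum is attained by bent functions. Odd $n$ is much
harder. Mykkeltveit \cite{Mykkeltveit} settled $n=7$, and Hou \cite{Hou}
later simplified the proof. For $n=9$, Parseval's identity gives the upper
bound $244$, while Kavut, Maitra and Y\"ucel \cite{KMY} reached $241$ and
Kavut and Y\"ucel \cite{KY} reached $242$. The gap was closed in 2026 by
Wang, Lou and Wang \cite{WLW}, by Hou, Sabo and Slaughter \cite{HSS}, and
by Li \cite{Li}.

\begin{theorem}[Main theorem]\label{thm:main}
The largest nonlinearity of a Boolean function in nine variables is $242$.
That is,
\[
 \boxed{\rho\bigl(\RM(1,9)\bigr)=242.}
\]
\end{theorem}

All three proofs attach a cubic function to a supposed counterexample.
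They then invoke the Brier--Langevin classification of cubic forms
\cite{BL} and run a program over its $349$ orbits. Hou, Sabo and Slaughter
go on to test about $2.5\cdot10^8$ cubics. The other two papers filter the
list down to two forms. Li finishes with an enumeration of $2^{19}$ cases,
and Wang, Lou and Wang finish with matrix models of the two forms and
fourteen normal forms.

Our proof of the upper bound needs no classification of cubics and no
machine calculation. It assumes only textbook facts on the Walsh transform
and on quadratic forms. Write $s_f=(-1)^f$. Call Boolean functions $g,h$
of degree at most three on $\F_2^9$ a \emph{dual pair} if there are
$64$-element sets $S,T$ with
\begin{equation}\label{eq:pair}
 W_g=16\,(1-4\cdot\one_S)\,s_h,\qquad
 W_h=16\,(1-4\cdot\one_T)\,s_g.
\end{equation}
Section~\ref{sec:reduction} shows that a function of nonlinearity at
least $243$ produces a dual pair. The upper bound therefore follows from
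the next result.

\begin{theorem}\label{thm:nopair}
There is no dual pair.
\end{theorem}

We prove it by studying derivatives. These are quadratic, so their
structure is known. The autocorrelation of $g$ or $h$ in a nonzero
direction has magnitude $0$, $32$, $64$ or $128$
(Section~\ref{sec:pair}). If $128$ or $64$ occurs, then one member of the
pair is governed by a quadratic map $\F_2^4\to\F_2^4$, and the fibres of
that map lead to a contradiction (Sections~\ref{sec:128}
and~\ref{sec:64}). The values $0$ and $32$ alone violate Parseval's
identity (Section~\ref{sec:end}).

Several ingredients come from the earlier proofs. The two lemmas of
Section~\ref{sec:prelim}, the modification of $f$ at one point, and the
passage to a four-valued spectrum with a cubic residue appear in all of
\cite{HSS,Li,WLW}. Relations~\eqref{eq:pair} were derived for
nonlinearity $244$, up to sign, in \cite{WLW}, which is the closest
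earlier work. Lemma~\ref{lem:sharp} is due to \cite{Li,WLW}. The bound
$128$ on autocorrelations also follows from the slicing inequality of
\cite{Li}, and Lemma~\ref{lem:basic}(a) is used for a hyperplane in
\cite{HSS}. The main new contribution is the proof of
Theorem~\ref{thm:nopair} through derivatives. Also new are the
identities~\eqref{eq:squares}, which treat $243$ and $244$ together and
replace the Walsh $\ell^1$ inequalities of the earlier papers.

\section{Walsh and polynomial preliminaries}\label{sec:prelim}
Let $V=\F_2^9$. For $\phi:V\to\mathbb R$ put
$\widehat\phi(a)=\sum_x\phi(x)(-1)^{a\cdot x}$, so that
$W_f=\widehat{s_f}$. Transforming twice multiplies a function by $512$,
and
\[
 \sum\widehat\phi^{\,2}=512\sum\phi^2,\qquad
 \sum\widehat\phi\,\psi=\sum\phi\,\widehat\psi,\qquad
 \widehat{\phi*\psi}=\widehat\phi\,\widehat\psi,
\]
where $(\phi*\psi)(e)=\sum_x\phi(x)\psi(x+e)$. The derivative and the
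autocorrelation of a Boolean function $g$ are
\[
 D_eg(x)=g(x)+g(x+e),\qquad
 \AC_g(e)=\sum_x(-1)^{D_eg(x)}=(s_g*s_g)(e).
\]
A \emph{signed character} is a function $(-1)^\ell$ with $\ell$ affine.
A \emph{flat} is an affine subspace, and a \emph{plane} is a flat with
four points. A function is \emph{quadratic} or \emph{cubic} if its degree
is at most two or three, respectively.

We use the following standard facts \cite{Carlet,MS}. A nonzero Boolean
function of degree at most $d$ equals $1$ on at least a fraction $2^{-d}$
of its inputs. The weight of a function on $\F_2^n$ is odd exactly when
it contains the monomial $x_1\cdots x_n$. The \emph{rank} $2r$ and the
\emph{radical} of a quadratic function $q$ on $\F_2^n$ are those of its
polar form $(x,x')\mapsto D_xD_{x'}q$. The transform $W_q$ is supported on
a coset of the annihilator of the radical, where it has magnitude
$2^{n-r}$. If $W_q(0)\ne0$, then $q$ is constant on each coset of its
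radical, and in suitable affine coordinates
\[
 q=x_1x_2+\dots+x_{2r-1}x_{2r}+\text{constant}.
\]
If $2r=n$, then $q$ is called \emph{bent}.

\subsection{Integer expansions}
Substituting $(-1)^{a\cdot x}=\prod_i(1-2a_ix_i)$ gives
\begin{equation}\label{eq:expand}
 \widehat\phi(a)=\sum_{I\subseteq\{1,\dots,9\}}
 (-2)^{|I|}M_I(\phi)\prod_{i\in I}a_i,
 \qquad M_I(\phi)=\sum_{x:\;x_i=1\ (i\in I)}\phi(x).
\end{equation}
By M\"obius inversion, an integer that divides all values of a
multilinear polynomial on $\{0,1\}^9$ divides all its coefficients.

\begin{lemma}\label{lem:residue}
Let $\phi$ take odd integer values on $V$. Then
$\widehat\phi(a)\equiv\widehat\phi(0)+4\,p\cdot a\pmod8$ for some
$p\in V$. If $k\in\{3,4\}$ and $\widehat\phi\equiv c\pmod{2^k}$, then
$(\widehat\phi-c)/2^k\bmod2$ has degree less than $k$.
\end{lemma}
\begin{proof}
For $|I|<9$ the sum $M_I(\phi)$ is even. So the coefficient indexed by $I$
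in~\eqref{eq:expand} is divisible by $2^{\min(|I|+1,9)}$, which gives both
claims.
\end{proof}

The next lemma contains the cubic case of the Ax--McEliece divisibility
theorem.

\begin{lemma}\label{lem:ax}
If $g$ is cubic on $\F_2^n$, then $2^{\lceil n/3\rceil}$ divides
$\sum s_g$. When $3\mid n$, the quotient has the parity of the number of
partitions of the variables into degree-three monomials of $g$. When
$n=9$, there is $e\in V$ with
$W_g(a)\equiv W_g(0)+16\,e\cdot a\pmod{32}$.
\end{lemma}
\begin{proof}
Expand $s_g=\prod(1-2M)$, the product being over the monomials $M$ of $g$.
A choice of $j$ monomials involving $k$ variables contributes
$\pm2^{j+n-k}$ to $\sum s_g$. Since $k\le\min(3j,n)$, the exponent is at
least $n/3$, with equality exactly when $k=3j=n$. This proves the first
two claims. Applied to the sums $M_I(s_g)$, the first claim shows that the
coefficients in~\eqref{eq:expand} are divisible by $16$ for $|I|=1$ and by
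$32$ for $|I|\ge2$.
\end{proof}

\section{The hypothetical spectrum of nonlinearity above 242}
\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
If some $f:V\to\F_2$ has $\NL(f)\ge243$, then a dual pair exists.
\end{proposition}
\begin{proof}
\emph{Step 1: four spectral values.}
By~\eqref{eq:nl}, $|W_f|\le26$. If $4\mid W_f(0)$, put $F=s_f$. Otherwise
Lemma~\ref{lem:residue} gives $W_f(a)\equiv2\sigma(-1)^{p\cdot a}\pmod8$
with $\sigma=\pm1$. In that case put $F=s_f-2\sigma\one_{\{p\}}$, so that
$8\mid\widehat F$ and $|\widehat F|\le28$. In both cases $F$ takes odd
values, $4\mid\widehat F$, $|\widehat F|\le24$, and
\[
 \sum F^2=512+8\eta,
\]
where $\eta\in\{0,1\}$ is the number of points at which $|F|=3$.

The mean of $\widehat F^2$ is thus at least $512$. If the affine function
$\widehat F/4\bmod2$ were nonzero, this mean would be at most
$(20^2+24^2)/2=488$. So $8\mid\widehat F$. If the quadratic function
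$\widehat F/8\bmod2$ had a zero, the mean would be at most
$(16^2+3\cdot24^2)/4=496$. So $\widehat F$ takes values in
$\{\pm8,\pm24\}$. By Lemma~\ref{lem:residue}, the function
$g=(\widehat F+8)/16\bmod2$ is cubic. With $T=\{|\widehat F|=8\}$ we have
\begin{equation}\label{eq:Fhat}
 \widehat F=8\,(3-4\cdot\one_T)\,s_g,\qquad |T|=64-8\eta,
\end{equation}
the size of $T$ coming from Parseval's identity.

\emph{Step 2: two sums of squares.}
Put $v=W_g/16$. Then $\widehat v=32s_g$, $\sum v^2=1024$, and
$\sum vF=\frac1{16}\sum s_g\widehat F=640+16\eta$. Therefore
\begin{equation}\label{eq:squares}
 \boxed{\sum(v-F)^2=256-24\eta,\qquad\sum(v-2F)^2=512-32\eta.}
\end{equation}

\emph{Step 3: every value of $v$ is an odd integer.}
By Lemma~\ref{lem:ax}, $2v(0)$ is an integer and
$v(a)\equiv v(0)+e\cdot a\pmod2$ for some $e$.

Suppose that $v(0)$ is not an integer. Then $v\equiv\chi/2\pmod2$ for a
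signed character $\chi$, so $v-F-\chi/2$ is odd everywhere. Since
$|\sum\chi v|=32$ and $|\sum\chi F|\le24$, we obtain
\[
 512\le\sum(v-F-\chi/2)^2\le256+32+24+128=440,
\]
which is false.

Suppose that $v$ is integral and has an even value. Then $v-F$ is odd at
$256$ or more points. By~\eqref{eq:squares}, $\eta=0$, $e\ne0$, and
$v=F=\pm1$ on one of the two hyperplanes $e\cdot a=\text{constant}$. Hence
\[
 |\AC_g(e)|=\tfrac12\Bigl|\sum_av(a)^2(-1)^{e\cdot a}\Bigr|
 =\tfrac12(768-256)=256.
\]
On the other hand, $F^2=1$ implies $(\widehat F*\widehat F)(e)=0$.
By~\eqref{eq:Fhat}, this says that
\[
 9\AC_g(e)=\sum_{x\in T}\bigl(24-16\cdot\one_T(x+e)\bigr)(-1)^{D_eg(x)}.
\]
The right side has magnitude at most $24\cdot64<9\cdot256$, again a
contradiction.

\emph{Step 4: the pair.}
Now $v-2F$ is odd everywhere, so~\eqref{eq:squares} forces $\eta=0$ and
$2F-v=s_h$ for a Boolean function $h$. At each point either $v=F=s_h$ or
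$v=3F=-3s_h$. As $\sum v^2=1024$, the second case occurs on a set $S$ of
size $64$. This is the first relation in~\eqref{eq:pair}. The second is
$W_h=2\widehat F-32s_g$. Finally $h=(W_g-16)/32\bmod2$ is cubic, because
by Lemma~\ref{lem:ax} the coefficients of $W_g$ in~\eqref{eq:expand} are
divisible by $64$ when $|I|\ge4$.
\end{proof}

\section{Autocorrelations and slices of a dual pair}\label{sec:pair}
From here to the end of the proof, $(g,h)$ is a dual pair. The definition
is symmetric, so every result also holds with $(g,T)$ and $(h,S)$
exchanged. The following operations take dual pairs to dual pairs:
passing to $g(Lx)$ and $h(L^{-\mathsf T}a)$ with $L$ invertible;
translating the argument of one function and adding the corresponding
linear form to the other; and adding $1$ to both. We may therefore choose
affine coordinates for either function, and add an affine function to it.

Put $X=\one_Ts_g$. Transforming the second relation in~\eqref{eq:pair}
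gives
\begin{equation}\label{eq:Xhat}
 \widehat X=\tfrac14W_g-8s_h=-4\,(1+4\cdot\one_S)\,s_h.
\end{equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For every flat $\Lambda$ and signed character $\chi$,
$\bigl|\sum_{a\in\Lambda}\chi(a)\sgn W_g(a)\bigr|\le24$.
\item For $e\ne0$ we have $\AC_g(e)=4\,\widehat{\one_S}(e)$ and
\[
 \sum_{x\in T}(-1)^{D_eg(x)}=\tfrac12\AC_g(e),\qquad
 \sum_{x\in T\cap(T+e)}(-1)^{D_eg(x)}=\tfrac3{16}\AC_g(e).
\]
In particular, $|\AC_g(e)|\in\{0,32,64,128\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\sgn W_g=W_g/32+s_h/2$ has transform
$8(3-4\cdot\one_T)s_g$, and $\chi\one_\Lambda$ is an average of signed
characters. This proves (a). The three identities in (b) are the inverse
transforms, evaluated at $e$, of
\[
 W_g^2=256+2048\cdot\one_S,\quad
 W_g\widehat X=-64+1024\cdot\one_S,\quad
 \widehat X^2=16+384\cdot\one_S.
\]
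The second identity gives $|\AC_g(e)|\le128$. As $D_eg$ is quadratic,
$|\AC_g(e)|$ is zero or $2^{9-r}$ with $r\le4$.
\end{proof}

\subsection{Slice notation}
In the next two sections the arguments of $g$ and $h$ are written
\[
 x=(t,m,w),\qquad a=(\tau,y,z)\qquad\text{in }\F_2\times\F_2^4\times\F_2^4.
\]
For a vector $m\in\F_2^4$ put $m'=(m_1,m_3)$, $m''=(m_2,m_4)$ and
\[
 Q(m)=m'\cdot m''=m_1m_2+m_3m_4.
\]
The polar form of $Q$ is denoted $\langle\,,\rangle$. The four-variable
transform of $(-1)^Q$ is $4(-1)^Q$. Define
\[
 \widetilde\phi(t,y,w)=\sum_m\phi(t,m,w)(-1)^{m\cdot y},\qquad
 v_t(y,z)=\frac1{16}\sum_w\widetilde{s_g}(t,y,w)(-1)^{w\cdot z}.
\]
Then $W_g(\tau,y,z)/16=v_0+(-1)^\tau v_1$. By~\eqref{eq:pair}, this number
lies in $\{\pm1,\pm3\}$ and is congruent to $s_h$ modulo $4$. So $v_0$ and
$v_1$ are integers, and
\begin{equation}\label{eq:slices}
 |v_0|+|v_1|\in\{1,3\},\qquad D_{(1,0,0)}h=v_1\bmod2.
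\end{equation}

\section{Eliminating autocorrelation 128 by counting fibres}
\label{sec:128}
Call $b$ \emph{heavy} for $h$ if $|\AC_h(b)|=128$. Then $D_bh$ has rank
four and is constant on each of the sixteen cosets of its radical. Ten of
these cosets carry the same value; call them the \emph{major cosets} of
$D_bh$.

Throughout this section $b$ is heavy for $h$. Since $b$ lies in the
radical of $D_bh$, we may choose coordinates, and add $\tau$ to $h$ if
necessary, so that
\[
 b=(1,0,0),\qquad D_bh=Q(y).
\]
Let $Z\subset\F_2^4$ be the set of ten zeros of $Q$, and let
$U=\{(0,m,0):m\in\F_2^4\}$.

\subsection{A quadratic map with odd fibres}
\begin{lemma}\label{lem:heavy-form}
Each coset of $U$ in the hyperplane $t=1$ contains exactly one point of
$T$. The coordinates can be chosen so that
\begin{equation}\label{eq:heavy-form}
 g=t\,Q(m)+m\cdot\pi(w)+r(t,w),
\end{equation}
where $\pi:\F_2^4\to\F_2^4$ is a quadratic map with image $Z$ whose ten
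fibres have odd size.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic}(b) gives $\sum_S(-1)^{Q(y)}=64$, so $Q(y)=0$ on $S$.
Where $Q(y)=1$, it follows that $W_g=16s_h$, and hence $v_0=0$ and
$\widehat X=-W_g/4$. Where $Q(y)=0$, the value $v_0$ is odd
by~\eqref{eq:slices}, and $\widehat X-W_g/4=-8s_h$ does not depend on
$\tau$. The part of $\widehat\phi$ that changes sign with $\tau$ is the
transform of the restriction of $\phi$ to $t=1$. Comparing these parts for
$X$ and $s_g$, we get
\[
 \widetilde{s_g}(1,y,w)=4(-1)^{Q(y)}\widetilde X(1,y,w)
 \qquad\text{for all }y,w.
\]
Fix $w$. Parseval's identity in $m$ shows that $X(1,m,w)\ne0$ for exactly
one point $m=m^0$. The right side is then $\pm4(-1)^{Q(y)+m^0\cdot y}$, so
$g(1,m,w)=Q(m+m^0)+\text{constant}$.

Since $g(0,m,w)+g(1,m,w)$ is quadratic, we deduce that
\[
 g(0,m,w)=q(m)+m\cdot\pi(w)+r(0,w),
\]
where $\pi$ is quadratic and $q$ is a fixed sum of monomials $m_im_j$. The
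support of each $\widetilde{s_g}(0,\cdot,w)$ is a coset of a subspace that
depends only on $q$, and this subspace has $4$ or $16$ elements if
$q\ne0$. The union of the supports is
$\{y:v_0(y,\cdot)\not\equiv0\}=Z$, which has ten elements. So $q=0$ and
\begin{equation}\label{eq:fibre-sum}
 v_0(y,z)=\sum_{w\in\pi^{-1}(y)}(-1)^{r(0,w)+w\cdot z}.
\end{equation}
This gives the claims about the image and the fibres. It remains to
remove a term $t\,m\cdot\ell(w)$ with $\ell$ affine. We do so by adding an
affine function of $w$ to $m$, which affects neither $b$ nor $D_bh$.
\end{proof}

\begin{lemma}\label{lem:heavy-facts}
\leavevmode
\begin{enumerate}
\item The function $h$ is not affine on any major coset of $D_bh$.
\item If $e$ is heavy for $g$, then $e\cdot b=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $y\in Z$. Since $|\widetilde{s_g}(1,y,w)|=4$, we have
$\sum_zv_1(y,z)^2=16$. By~\eqref{eq:slices}, $v_1(y,\cdot)$ is therefore
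$\pm2$ at four points and zero elsewhere. A sum of $2k+1$ signs is
congruent modulo $4$ to $(-1)^k$ times their product. So
by~\eqref{eq:fibre-sum}, $v_0(y,\cdot)$ is congruent modulo $4$ to a signed
character $\chi$. Thus $s_h(0,y,\cdot)$ equals $\chi$ at twelve points and
$-\chi$ at four. This proves (a).

Suppose that $\pi^{-1}(y)=\{w\}$, so that $v_0(y,\cdot)=\chi$.
By~\eqref{eq:Xhat}, the average of $\widehat X(\tau,y,z)$ over $\tau$ is
$4\chi(z)-8s_h(0,y,z)$. Its inner product with $\chi$ is
$4\cdot16-8\cdot8=0$, which means that $\widetilde X(0,y,w)=0$.
By~\eqref{eq:heavy-form}, $|\widetilde X(0,\pi(w),w)|$ is the number of
points of $T$ in $(0,0,w)+U$. So this coset misses $T$.

Ten odd fibres of total size $16$ include at least seven singletons.
Hence $T$ meets at most nine cosets of $U$ in the hyperplane $t=0$. If $e$
is heavy for $g$, Lemma~\ref{lem:basic}(b) provides at least twelve pairs
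$\{x,x+e\}\subset T$. If also $e\cdot b=1$, each pair has one point with
$t=1$, and these points lie in distinct cosets of $U$. Their partners then
lie in twelve distinct cosets with $t=0$. This contradiction proves (b).
\end{proof}

\subsection{Heavy vectors on the other side}
\begin{lemma}\label{lem:two}
Exactly two vectors of $U$ are heavy for $g$, and they are not orthogonal
under $\langle\,,\rangle$.
\end{lemma}
\begin{proof}
There are $y^1,y^2,y^3\in Z$, not necessarily distinct, with
\[
 |\pi^{-1}(y)|=\one_Z(y)+2\,\#\{i:y^i=y\}.
\]
We are free to change $y$ by an affine map preserving $Q$. As $Q(y+y^1)$
is again a quadratic form with ten zeros, we may assume $y^1=0$. A choice
of hyperbolic basis then leaves two cases.

\emph{Case 1: $\langle y^2,y^3\rangle=1$.} We may take $y^2=(1,0,0,0)$ and
$y^3=(0,1,0,0)$. For $m\ne0$, equation~\eqref{eq:heavy-form} gives
\[
 \AC_g(0,m,0)=16\sum_w(-1)^{m\cdot\pi(w)}
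 =32\bigl((-1)^{Q(m)}+1+(-1)^{m_1}+(-1)^{m_2}\bigr).
\]
The heavy vectors are $m=(0,0,1,0)$ and $m=(0,0,0,1)$, as claimed.

\emph{Case 2: $\langle y^2,y^3\rangle=0$.} We may take all $y^i$ in the
plane $y'=0$. We show that this case cannot occur. For $\gamma\in\F_2^2$
write $\gamma^\perp=(\gamma_2,\gamma_1)$. If $\gamma\ne0$, then $\pi'$
takes the value $\gamma$ at exactly two points, where $\pi''$ equals $0$
and $\gamma^\perp$. The union of any two of these three pairs is the
support of a quadratic function of weight four, and so is a plane. Hence
the three pairs have a common difference $p$. Choose affine coordinates
$w=(w_1,w_2,\gamma)\in\F_2\times\F_2\times\F_2^2$ in which $p=(0,1,0)$ and
the pair over $\gamma$ is $\{(1,*,\gamma)\}$. Then
\[
 \pi'(w)=w_1\gamma.
\]
The affine map $D_p\pi''$ equals $\gamma^\perp$ on the three pairs, and
hence wherever $w_1=1$. On $w_1=0$ it therefore equals
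$(\gamma+\gamma^0)^\perp$ for some $\gamma^0$.

The zero set of $\pi'$ consists of five pairs with difference $p$. The map
$\pi''$ is constant on $\{(1,*,0)\}$ and on $\{(0,*,\gamma^0)\}$; let $c$
be its value on the latter. The fibre of $\pi$ over $(y',y'')=(0,c)$ is
odd. So $\pi''$ also takes the value $c$ on a pair $\{(0,*,\gamma^1)\}$
with $\gamma^1\ne\gamma^0$. Put $d=(\gamma^0+\gamma^1)^\perp$. On the plane
\[
 P=\{w:w_1=0,\ d\cdot\gamma=d\cdot\gamma^0\}
\]
we have $\pi'=0$, while $\pi''$ equals $c$ at three points and $c+d$ at
the fourth point $w^*$.

Let $e\in U$ be the vector with $m'=d$ and $m''=0$. Then
\[
 D_eg=t\,(d\cdot m'')+w_1\,(d\cdot\gamma).
\]
So $e$ is heavy for $g$, and for each $\epsilon\in\F_2$ the flat
$\{t=0,\ d\cdot m''=\epsilon,\ w\in P\}$ is a major coset of $D_eg$. On
this flat
\[
 g=c\cdot m''+\epsilon\,\one_{\{w^*\}}(w)+r(0,w).
\]
For one value of $\epsilon$, the sum of the last two terms has even weight
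on $P$ and is therefore affine. This contradicts
Lemma~\ref{lem:heavy-facts}(a), applied to $g$ and $e$.
\end{proof}

\begin{proposition}\label{prop:128}
Neither member of a dual pair has an autocorrelation of magnitude $128$.
\end{proposition}
\begin{proof}
Let $b$ be heavy for $h$, and let $B$ be the matrix of the polar form of
$D_bh$. Its image is $U$, and $\langle Ba,x\rangle=a\cdot x$ for $x\in U$.
Lemma~\ref{lem:two} thus has the following coordinate-free consequence:
\begin{equation}\label{eq:partner}
 \text{if $Ba$ is heavy for $g$, then $a\cdot e=1$ for some $e$ heavy
 for $g$.}
\end{equation}
Let $e_1,e_2$ be the two heavy vectors in $U$. By~\eqref{eq:heavy-form},
$D_{e_2}D_{e_1}g=t=b\cdot x$. So the matrix of the polar form of
$D_{e_1}g$ sends $e_2$ to the heavy vector $b$. Apply~\eqref{eq:partner}
with $g$ and $h$ exchanged and with $e_1$ in place of $b$. It yields a
vector $b_2$, heavy for $h$, with $e_2\cdot b_2=1$. This contradicts
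Lemma~\ref{lem:heavy-facts}(b) for $b_2$.
\end{proof}

\section{Eliminating autocorrelation 64 on a seven-dimensional flat}
\label{sec:64}

\subsection{The cubic top part}
The \emph{top part} of a cubic or quadratic function is the sum of its
monomials of degree three or two, respectively. We multiply top parts in
the algebra $\F_2[x_1,\dots,x_9]/(x_1^2,\dots,x_9^2)$, on which linear
substitutions act. For a sum $\xi=\sum M_i$ of nonconstant monomials, put
$\xi^{(2)}=\sum_{i<j}M_iM_j$. Then
$(\xi+\zeta)^{(2)}=\xi^{(2)}+\xi\zeta+\zeta^{(2)}$, and $\xi^{(2)}=0$ if
some variable divides $\xi$. For a quadratic top part in four variables,
$\xi^{(2)}$ is the Pfaffian, so it is nonzero exactly when the function is
bent.

Let $\xi^c$ be obtained by replacing each monomial with the product of the
variables it omits. For a cubic top part $\omega$, put
$\omega^\#=(\omega^{(2)})^c$. Let $\Pi(\omega)$ be the parity of the number
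of partitions of the nine variables into three monomials of $\omega$.

\begin{lemma}[\cite{Li,WLW}]\label{lem:sharp}
In every coordinate system, the top part $\omega$ of $g$ satisfies
$\Pi(\omega)=0$ and $(\omega^\#)^{(2)}=\omega^c$.
\end{lemma}
\begin{proof}
We follow \cite{WLW}. Since $16\mid W_g(0)$, Lemma~\ref{lem:ax} gives
$\Pi(\omega)=0$. We have $h=(W_g-16)/32\bmod2$. By~\eqref{eq:expand}, the
coefficient of $h$ indexed by a triple $I$ is $M_I(s_g)/4\bmod2$. By
Lemma~\ref{lem:ax} with $n=6$, this is the corresponding coefficient of
$\omega^\#$. So $h$ has top part $\omega^\#$, and by symmetry
$\omega^{\#\#}=\omega$.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose that $D_eg$ has rank six. There are linear coordinates $(t,m,w)$
in which $e$ is the unit vector of $m_1$ and
\begin{equation}\label{eq:normal}
 \omega=t\,Q(m)+\sum_{i=1}^4m_i\,\xi_i(w)+\theta(t,w),\qquad \xi_1=Q(w).
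\end{equation}
Moreover, $\xi_i\xi_j\ne0$ exactly when $\{i,j\}$ is $\{1,2\}$ or
$\{3,4\}$.
\end{lemma}
\begin{proof}
Choose coordinates in which $e$ is the unit vector of $m_1$ and $D_eg$ has
top part $\Omega=tm_2+w_1w_2+w_3w_4$. Then
\[
 \omega=m_1\Omega+m_3m_4\lambda+m_3\beta_3+m_4\beta_4+\kappa,
\]
where $\lambda$, $\beta_j$ and $\kappa$ have degrees $1$, $2$ and $3$ in
the six variables of $\Omega$. The symplectic group is transitive on
nonzero linear forms, so we may take $\lambda=\epsilon t$ with
$\epsilon\in\F_2$. The substitution $m_1\mapsto m_1+m_j$ adds $\Omega$ to
$\beta_j$. So we may also assume that each $\beta_j$ contains an even
number of the three monomials of $\Omega$.

Let a star denote complementation within the six variables, and let a bar
exchange the two variables in each monomial of $\Omega$. For a monomial
$M$ of degree two, $(\Omega M)^*$ is $\overline M+\Omega$ if $M$ occurs in
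$\Omega$, and is $\overline M$ otherwise. Hence
$(\Omega\beta_j)^*=\overline{\beta_j}$. Also
$(t\Omega)^*=\overline{t\Omega}$. The part of $\omega^\#$ free of $m_1$ is
$(m_1\Omega\,\omega)^c$, and it therefore equals $\overline\zeta$, where
\[
 \zeta=\epsilon t\Omega+m_4\beta_3+m_3\beta_4+m_3m_4\mu
\]
for a linear form $\mu$ in the six variables. Compare the terms free of
$m_1$ in $(\omega^\#)^{(2)}=\omega^c$. Since the bar fixes $\Omega^*$, we
get $\zeta^{(2)}=m_3m_4\Omega^*$, that is,
\begin{equation}\label{eq:zeta}
 \epsilon t\Omega\,(m_4\beta_3+m_3\beta_4+m_3m_4\mu)
 +m_3m_4\beta_3\beta_4=m_3m_4\Omega^*.
\end{equation}

If $\epsilon=0$, no monomial of $\omega$ contains two of $m_1,m_3,m_4$, so
$\Pi(\omega)$ is the coefficient of the full monomial in
$\Omega\beta_3\beta_4=\Omega\Omega^*$. That coefficient is $3=1$, contrary
to Lemma~\ref{lem:sharp}. Thus $\epsilon=1$, and~\eqref{eq:zeta} gives
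$t\,Q(w)\beta_j=0$ for $j=3,4$. Write the part of $\beta_j$ free of $t$ as
$m_2\ell_j(w)+\xi_j(w)$. Then $Q(w)\ell_j=0$, so $\ell_j=0$. Also
$Q(w)\xi_j=0$, so $\xi_j$ contains both or neither of $w_1w_2$ and
$w_3w_4$. Hence $\beta_j$ does not contain $tm_2$. Now $\omega$ has the
form~\eqref{eq:normal}, apart from monomials $tm_iw_k$. We remove these by
adding linear forms in $w$ to the $m_i$.

In~\eqref{eq:normal}, every monomial outside $t\,Q(m)$ contains at least
two of the $w_k$. Writing $\circ$ for complementation within
$w_1,\dots,w_4$, we find
\[
 \omega^\#=m_2\xi_1^\circ+m_1\xi_2^\circ+m_4\xi_3^\circ+m_3\xi_4^\circ
 +(\text{monomials with at most one }w_k).
\]
The part of $\omega^c$ divisible by $w_1w_2w_3w_4$ is
$Q(m)\,w_1w_2w_3w_4$. Comparing it with the same part of
$(\omega^\#)^{(2)}$, and using $\xi_i^\circ\xi_j^\circ=\xi_i\xi_j$, proves
the last assertion.
\end{proof}

\subsection{A fibre with two points}
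\begin{lemma}\label{lem:fibre}
Suppose that $|\AC_g(e)|=64$. In suitable affine coordinates,
\begin{equation}\label{eq:form64}
 g=t\,m'\cdot m''+m_2m_4+m\cdot\pi(w)+r(t,w)
\end{equation}
with $\pi$ quadratic. Moreover, $\pi'=(\pi_1,\pi_3)$ has a fibre with
exactly two points $w^1,w^2$, and for $\delta=w^1+w^2$ the map
$D_\delta\pi':\F_2^4\to\F_2^2$ is onto.
\end{lemma}
\begin{proof}
The derivative $D_eg$ has rank six. In the coordinates of
Lemma~\ref{lem:normal},
\[
 g=t\bigl(Q(m)+\ell(m)\bigr)+q(m)+m\cdot\pi(w)+r(t,w),
\]
where $\ell$ is linear, $q$ is a sum of monomials $m_im_j$, and $\pi_i$
has top part $\xi_i$. The last assertion of that lemma shows that, for all
$m,n\in\F_2^4$ and $\alpha,\beta\in\F_2$,
\begin{equation}\label{eq:parity}
 \#\{w:m\cdot\pi(w)=\alpha,\ n\cdot\pi(w)=\beta\}
 \equiv\langle m,n\rangle\pmod2.
\end{equation}
Since $\AC_g(e)\ne0$, neither $m_1m_3$ nor $m_1m_4$ occurs in $q$.
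Replacing $t$ by $t+1$ if necessary, we may assume that $q$ is free of
$m_1$.

Suppose that $q=0$. Then~\eqref{eq:fibre-sum} holds, so
by~\eqref{eq:slices} the quadratic function $D_{(1,0,0)}h$ equals
$1+|\pi^{-1}(y)|\bmod2$ and depends only on $y$. Summing it over the
coordinate planes and using~\eqref{eq:parity}, we see that its top part is
$Q(y)$. So $(1,0,0)$ is heavy for $h$, contrary to
Proposition~\ref{prop:128}.

Hence $q$ has rank two. Let $e,e'$ span its radical in $\F_2^4$. For fixed
$y$, the sum $\widetilde{s_g}(0,y,w)$ is $\pm8$ when $e\cdot\pi(w)$ and
$e'\cdot\pi(w)$ take certain prescribed values, and is zero otherwise.
Since $v_0$ is an integer, the number of such $w$ is even.
By~\eqref{eq:parity}, $\langle e,e'\rangle=0$. Extend $e,e'$ to a
symplectic basis in which they are the unit vectors of $m_1,m_3$. A
translation of $m$ now gives~\eqref{eq:form64}, and~\eqref{eq:parity}
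remains valid.

The function $\pi_1$ is bent, and the top parts of $\pi_1,\pi_3$ have
product zero. Taking Pfaffians, we see that exactly one of $\pi_3$ and
$\pi_1+\pi_3$ is bent. By using $e+e'$ in place of $e'$, we may assume that
it is $\pi_1+\pi_3$. Then $\AC_g(e')=16\sum_w(-1)^{\pi_3(w)}$ has magnitude
$0$, $128$ or $256$. By Lemma~\ref{lem:basic}(b) and
Proposition~\ref{prop:128}, $\pi_3$ is balanced. The four fibres of $\pi'$
therefore have sizes $(16\pm4\pm4)/4$, with all four choices of sign. One
of them is a pair $\{w^1,w^2\}$.

The affine map $D_\delta\pi'$ vanishes at $w^1$. If it is not onto, then
$D_\delta$ annihilates one of $\pi_1$, $\pi_1+\pi_3$ and $\pi_3$. This can
only be $\pi_3$, as the other two are bent. The eight-point set
$E=\{w:\pi_3(w)=\pi_3(w^1)\}$ is then invariant under $\delta$, and so are
the two fibres of $\pi'$ into which it splits. Thus $E$ is the hyperplane
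$\{D_\delta\pi_1=0\}$, and $\pi_3$ is affine. Then $\pi_3\pi_4$ has even
weight, contrary to~\eqref{eq:parity}.
\end{proof}

\subsection{Two character sums}
\begin{proposition}\label{prop:64}
Neither member of a dual pair has an autocorrelation of magnitude $64$.
\end{proposition}
\begin{proof}
Suppose otherwise, and use Lemma~\ref{lem:fibre}. Put $c=\pi'(w^1)$. We
apply Lemma~\ref{lem:basic}(a) to the flat $\Lambda=\{y'=c\}$, with
coordinates $\tau$, $u=y''\in\F_2^2$ and $z$. Summing first over $m'$ and
then over $m''$ in~\eqref{eq:form64}, we find on $\Lambda$ that
\[
 v_0=\frac12(-1)^{u_1u_2}\sum_{j=1}^2(-1)^{\ell_j(u)+w^j\cdot z},
 \qquad
 v_1=\frac14\sum_w(-1)^{\varphi_u(w)+w\cdot z}.
\]
Here $\ell_1,\ell_2$ are affine, and
$\varphi_u(w)=\varphi_0(w)+u\cdot(\pi'(w)+c)$ for a Boolean function
$\varphi_0$. With $\ell=\ell_1+\ell_2$,
\begin{equation}\label{eq:v0sq}
 v_0^2=\tfrac12\bigl(1+(-1)^{\ell(u)+\delta\cdot z}\bigr).
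\end{equation}
For fixed $u$, the function $v_1$ is therefore odd at exactly eight points
$z$, and $\sum_zv_1^2=16$. So its magnitudes are either one $3$, seven
$1$'s and eight $0$'s, or two $2$'s, eight $1$'s and six $0$'s. Let
$N_u\in\{6,8\}$ be the number of zeros. By~\eqref{eq:slices}
and~\eqref{eq:v0sq},
\[
 \sgn W_g=
 \begin{cases}
  v_0&\text{if }v_1=0,\\
  (-1)^\tau\sgn v_1&\text{if }v_1\ne0.
 \end{cases}
\]

\emph{First sum.} For every affine function $k(u)$,
\[
 \sum_\Lambda(-1)^{k(u)+\ell_1(u)+w^1\cdot z}\sgn W_g
 =2\sum_u(-1)^{u_1u_2+k(u)}N_u.
\]
Choose $k$ so that exactly one sign on the right is negative, at a point
where $N_u$ is least. If some $N_u$ equals $8$, the sum is at least
$2(8+6)>24$. Hence every $N_u$ equals $6$. It follows that
$\sum_z|v_1|=12$ for each $u$, and that $2\sgn v_1=v_1(2-v_0^2)$ on
$\Lambda$.

\emph{Second sum.} For $w\in\F_2^4$, the function
$\tau+\varphi_u(w)+w\cdot z$ is affine on $\Lambda$. Put
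\[
 \Sigma(w)=\sum_\Lambda(-1)^{\tau+\varphi_u(w)+w\cdot z}\sgn W_g
 =\sum_{u,z}(-1)^{\varphi_u(w)+w\cdot z}\,2\sgn v_1.
\]
The mean of $\Sigma(w)$ over $w$ is $\frac12\sum_{u,z}|v_1|=24$. No value
exceeds $24$, so $\Sigma(w)=24$ for every $w$. On the other hand,
substituting $2\sgn v_1=v_1(2-v_0^2)$ and~\eqref{eq:v0sq}, and inverting
the transform in $z$, gives
\[
 \Sigma(w)=24-2\sum_u(-1)^{\ell(u)+D_\delta\varphi_0(w)
 +u\cdot D_\delta\pi'(w)}.
\]
Since $D_\delta\pi'$ is onto, some $w$ makes the exponent independent of
$u$. Then $\Sigma(w)=24\pm8$, a contradiction.
\end{proof}

\section{Completion by Parseval's identity}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:nopair}]
Let $(g,h)$ be a dual pair. By Lemma~\ref{lem:basic}(b) and
Propositions~\ref{prop:128} and~\ref{prop:64}, the transforms of $\one_S$
and $\one_T$ take only the values $0$ and $\pm8$ away from the origin. By
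Parseval's identity, each equals $\pm8$ at exactly
$(512\cdot64-64^2)/64=448$ points.

Put $n(b)=|S\cap(S+b)|=(\one_S*\one_S)(b)$. The transform of $n-8$
vanishes at the origin and equals $(\widehat{\one_S})^2$ elsewhere. Hence
\[
 \sum_{b\ne0}\bigl(n(b)-8\bigr)^2=\frac{448\cdot64^2}{512}-56^2=448.
\]
There are $448$ vectors $b$ with $\AC_h(b)=\pm32$. For each of them,
Lemma~\ref{lem:basic}(b) gives $\sum_{S\cap(S+b)}(-1)^{D_bh}=\pm6$. The
terms at $a$ and $a+b$ are equal, so the number of pairs $\{a,a+b\}$ in
$S$ is odd. Thus $n(b)\equiv2\pmod4$, and each of these $448$ vectors
contributes at least $4$ to the displayed sum. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:nopair}, no
Boolean function in nine variables has nonlinearity $243$ or more. Kavut
and Y\"ucel \cite{KY} give explicit truth tables of nine-variable
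functions with nonlinearity $242$.
\end{proof}

\section{Conclusion}
A function of nonlinearity above $242$ would produce a dual pair of
cubics. Such a pair has no autocorrelation of magnitude $128$ or $64$,
and Parseval's identity shows that one of these magnitudes must occur.
The identity $\omega^{\#\#}=\omega$, which \cite{Li,WLW} test on every
orbit of cubic forms, is needed only to normalize $\omega$ along one
direction of rank six. The upper bound can thus be checked entirely by
hand. The matching lower bound is, as in the earlier proofs, the
published example of \cite{KY}.

\end{document}
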